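\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{enumerate, amsmath, amssymb, amsthm, xcolor, pifont, a4wide, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\set}[2]{\left\{ #1 \;\middle|\; #2 \right\}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\para}[1]{\medskip\noindent\textit{#1.}}
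\newcommand{\blossom}{^\text{\ding{96}}}
\newcommand{\RNKC}{\mathcal{C}_{\mathrm{nk}}(\bar Q)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\lk}{\operatorname{lk}}

\title[Shellability of non-kissing complexes]{Shellability of non-kissing complexes \\ for gentle and locally gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The non-kissing complex of a locally gentle bound quiver is known to be pure and thin, and to be shellable when it is finite.
We prove that it is shellable for every gentle bound quiver, with no finiteness assumption.
More precisely, the walks of length at most~$t$ span a shellable ball or sphere as soon as~$t$ reaches the length of the longest straight walk, and these shellings extend as~$t$ grows.
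In particular, support $\tau$-tilting complexes of gentle algebras and arc complexes of unpunctured surfaces are shellable.
For an arbitrary locally gentle bound quiver, we prove that the skeleton of codimension~$d$ is shellable, where~$d$ is read off the edges of the dissection that join two punctures.
This codimension is optimal for every dissection of a surface without boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about shellings of infinite \emph{non-kissing complexes}.
Y.~Palu, V.~Pilaud and P.-G.~Plamondon~\cite{PPP18} attach to any locally gentle bound quiver~$\bar Q$ with~$n$ vertices a reduced non-kissing complex~$\RNKC$, and identify it with the reduced non-crossing complex of a dissected surface.
They show that it is pure and thin: each facet has~$n$ elements, and each of these can be flipped in exactly one way.
When~$\RNKC$ is finite, they also realize it by a polytope, so that it is a shellable sphere.

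Purity and thinness are local properties, and the complex is infinite in general.
We call an infinite complex shellable if its facets can be listed in a sequence~$F_1, F_2, \dots$ all of whose initial segments are shellings.
The usual shellings of the finite case, by linear extensions of the order on support $\tau$-tilting modules, are then unavailable, since infinitely many facets lie between the minimum and the maximum.
Our first result is that shellability nevertheless holds for all gentle algebras.

\begin{theorem*}[\ref{thm:gentle}]
The complex~$\RNKC$ of any gentle bound quiver is shellable.
Moreover, if~$t$ is at least the length of the longest straight walk, then the walks of length at most~$t$ span a pure shellable subcomplex of full dimension, and each of its shellings extends to a shelling of~$\RNKC$.
\end{theorem*}

It follows that any two facets are connected by flips which keep their common walks and create no walk longer than those already present, straight walks included.
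If~$\RNKC$ is infinite, it is an increasing union of balls, its faces with finite links form a space homeomorphic to~$\R^{n-1}$, and the cycles of its flip graph are generated by polygons (see Section~\ref{subsec:consequences}).

Shellability can fail for locally gentle algebras.
We bound this failure by an integer~$d$, the \emph{defect} of~$\bar Q$, which is the nullity of the unsigned incidence matrix of the graph that the dissection induces on its punctures (see Section~\ref{subsec:defect}).
It vanishes when each component of this graph is a tree or has a single cycle, of odd length, and in particular for all gentle algebras.

\begin{theorem*}[\ref{thm:skeleton}]
For any locally gentle bound quiver with~$n$ vertices and defect~$d$, the faces of~$\RNKC$ with at most~$n-d$ elements form a shellable complex.
\end{theorem*}

\begin{theorem*}[\ref{thm:optimal}]
The bound~$n-d$ is optimal for every dissection of a surface without boundary.
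For any surface, $d = 0$ if and only if all coordinate sections of~$\RNKC$ are shellable.
\end{theorem*}

The proofs go by induction on links, in a class of relative complexes described by two functions on walks.
A concave function tells which walks are not yet allowed, and a convex function tells which walks have their star already shelled.
We separate the two by a linear function and deform both towards it.
Each time a walk changes sign, we meet a relative complex of the same class in its link.
This is done in Section~\ref{sec:links}, with the tools prepared in Section~\ref{sec:decomposition}.

We close this introduction with an account of earlier work.
For gentle algebras, $\RNKC$ is the support $\tau$-tilting complex~\cite{PPP17, BDMTY}.
Such complexes are shellable for all $\tau$-tilting finite algebras~\cite{DIJ}, and shellings of finite complexes of arcs are constructed in~\cite{Wilson}.
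In the infinite case, the results known to us concern connectivity and homotopy types.
C.~Fu, S.~Geng, P.~Liu and Y.~Zhou~\cite{FGLZ} proved that the flip graph of a gentle algebra is connected, and remains so when a face is fixed.
S.~Asai~\cite{Asai} proved that it has at most two components for connected special biserial algebras, and described the purely non-rigid region of complete gentle algebras as a polyhedral cone.
P.~He and B.~Le~\cite{HeLe} showed that the support $\tau$-tilting complex of any finite-dimensional algebra is homotopy equivalent to the complement of this region, and obtained spheres for Brauer graph algebras.
For arc complexes, homotopy types go back to~\cite{Harer, Hatcher, FST}.
We therefore claim nothing new about homotopy types, and the sphere which obstructs shellability in Theorem~\ref{thm:optimal} is the one found in~\cite{FST, HeLe}.
Shellability does not follow from such information, as there are non-shellable triangulations of balls.

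The material of Section~\ref{sec:decomposition} is also largely known.
The decomposition of integer vectors is due to T.~Aoki and T.~Yurikusa~\cite{AokiYurikusa}, after~\cite{FominThurston}.
We compute it by a version of the flow algorithm of J.~Berggren~\cite{Berggren}, and the subadditivity of our function~$\chi$ corresponds to the $\g$-convexity of gentle algebras proved there.
Our widths are a combinatorial form of the inequalities defining the neighborhoods of presilting cones in~\cite{Asai}.
We give full proofs, since we need these facts in a precise form and for infinite walks.

\section{Non-kissing complex and shellings}
\label{sec:definitions}

\subsection{Walks, bands and the non-kissing complex}

We follow the conventions of~\cite{PPP18}.
Let~$\bar Q = (Q,I)$ be a locally gentle bound quiver with~$n = |Q_0| \ge 1$ vertices.
Its \defn{blossoming quiver}~$\bar Q\blossom$ is the locally gentle bound quiver obtained by attaching leaves, called blossoms, until each~$a \in Q_0$ has two incoming arrows~$\alpha, \alpha'$ and two outgoing arrows~$\beta, \beta'$.
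We name them so that~$\alpha\beta'$ and~$\alpha'\beta$ are relations, while~$\alpha\beta$ and~$\alpha'\beta'$ are not.

A \defn{letter} is an arrow of~$\bar Q\blossom$, with sign~$+1$, or the formal inverse of an arrow, with sign~$-1$.
A \defn{string} is a finite or infinite sequence of composable letters in which two consecutive letters never cancel and never form a relation or the inverse of a relation.
Between two consecutive letters lies an \defn{occurrence} of a vertex of~$Q_0$.

\begin{remark}
\label{rem:local}
An occurrence of~$a$ has one of two \defn{types}: either the string arrives by~$\alpha$ or~$\beta'^{-1}$ and leaves by~$\beta$ or~$\alpha'^{-1}$, or it arrives by~$\alpha'$ or~$\beta^{-1}$ and leaves by~$\beta'$ or~$\alpha^{-1}$. Hence:
\begin{enumerate}[(i)]
\item a letter ending (resp.~starting) in~$Q_0$ has exactly one possible successor (resp.~predecessor) of each sign;
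\item the type of an occurrence is determined by the letter before it, and also by the letter after it, and it changes when the string is inverted;
\item for two occurrences of~$a$ of the same type, the letters before them are equal or have opposite signs, and likewise for the letters after them.
\end{enumerate}
Moreover, no finite string of positive length is its own inverse, as one sees by looking at its middle.
\end{remark}

\begin{definition}
A \defn{walk} is a string which, in each direction, either stops at a blossom or goes on forever with eventually constant sign, and thus winds around an oriented cycle.
It is \defn{straight} if all its letters have the same sign, and \defn{bending} otherwise.
A \defn{band} is a periodic bi-infinite string with letters of both signs.
A \defn{trail} is a bending walk or a band.
All these objects are considered up to shift and inversion.
\end{definition}

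\begin{definition}
A \defn{substring}~$\sigma$ of a trail~$\omega$ is a non-empty finite sequence of consecutive occurrences, with the letters between them.
It is \defn{on top} (resp.~\defn{at the bottom}) of~$\omega$ if the letters just before and just after it have signs~$(-,+)$ (resp.~$(+,-)$).
A \defn{peak} (resp.~\defn{deep}) is a top (resp.~bottom) substring with a single occurrence, and a \defn{corner} is a peak or a deep.
We say that~$\omega$ \defn{kisses}~$\omega'$ if a top substring of~$\omega$ equals, up to inversion, a bottom substring of~$\omega'$.
Two trails are \defn{compatible} if neither kisses the other.
A set or multiset of trails is \defn{non-kissing} if any two of its elements, distinct or not, are compatible.
\end{definition}

\begin{definition}
The \defn{reduced non-kissing complex}~$\RNKC$ is the simplicial complex of non-kissing sets of bending walks.
For~$X \subseteq Q_0$, its \defn{coordinate section}~$\cC_X$ is the subcomplex induced on the walks whose corners all lie in~$X$.
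\end{definition}

The unreduced complex is the join of~$\RNKC$ with the simplex of straight walks, so that one is shellable if and only if the other is.

\begin{notation}
The \defn{$\g$-vector}~$\g(\omega) \in \Z^{Q_0}$ of a trail has as its coordinate~$\g_a(\omega)$ the number of peaks minus the number of deeps of~$\omega$ at~$a$.
For a band, all such counts are taken over one minimal period.
For a finite multiset~$A$ of trails, we let~$\g(A) := \sum_{\omega \in A} \g(\omega)$.
For~$x \in \R^{Q_0}$, we denote by~$x(\sigma)$ the sum of the~$x_a$ over all occurrences~$a$ in a substring or oriented cycle~$\sigma$.
For~$J \subseteq Q_0$, we let~$\|x\|_J := \sum_{a \in J} |x_a|$ and~$\|x\| := \|x\|_{Q_0}$.
\end{notation}

A peak and a deep at the same vertex form a kiss.
Therefore no cancellation occurs in the $\g$-vector of a non-kissing multiset.
We refer to this as \defn{sign-coherence}.

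\subsection{Length and defect}
\label{subsec:defect}

Each arrow of~$\bar Q\blossom$ lies on exactly one straight walk.
We call \defn{primitive cycles} the minimal periods of the infinite straight walks, up to rotation.
The bound quiver~$\bar Q$ is gentle if and only if there are none.

\begin{definition}
The \defn{length}~$\ell(\omega)$ of a trail is the number of its letters whose arrow lies on a finite straight walk.
It is finite, and it is the usual length when~$\bar Q$ is gentle.
We denote by~$\ell_0$ the largest number of arrows of a finite straight walk, with~$\ell_0 := 0$ if there is no such walk.
We also let~$\chi(\omega) := 1$ if~$\omega$ is a walk and~$\chi(\omega) := 0$ if~$\omega$ is a band.
\end{definition}

\begin{definition}
Let~$Q_0^\circ$ be the set of vertices of~$Q$ lying on no finite straight walk, and let
\[
L := \set{x \in \R^{Q_0^\circ}}{x(c) = 0 \text{ for all primitive cycles } c} \subseteq \R^{Q_0}.
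\]
The \defn{defect} of~$\bar Q$ is~$d := \dim L$.
For~$X \subseteq Q_0$, we let~$d_X := \dim (L \cap \R^X)$.
\end{definition}

\begin{remark}
In the dissection of~\cite{PPP18}, the edges correspond to the vertices of~$Q$, the vertices on the boundary to the finite straight walks, and the other vertices, called punctures, to the primitive cycles.
Thus~$Q_0^\circ$ is the edge set of the graph induced on these punctures, and~$L$ is the kernel of its unsigned incidence matrix.
If this graph has~$p$ vertices and~$b$ bipartite components, then~$d = |Q_0^\circ| - p + b$.
The punctures of the dual dissection play no role.
\end{remark}

\subsection{Shellings and tilings}

For finite sets~$A \subseteq B$, the \defn{interval}~$[A,B]$ consists of the sets~$G$ with~$A \subseteq G \subseteq B$.
All sequences below are finite or indexed by the positive integers.

\begin{definition}
A \defn{shelling} of a pure simplicial complex is a sequence~$B_1, B_2, \dots$ listing its facets such that, for each~$j$, the faces of~$B_j$ contained in no earlier facet form an interval~$[A_j,B_j]$.
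A complex is \defn{shellable} if it is pure and has a shelling.
\end{definition}

We need a relative version, which also allows for smaller faces.

\begin{definition}
An ordered partition~$\cR_1, \cR_2, \dots$ of a family~$\cR$ of finite sets is \defn{monotone} if~$G \subseteq G'$ with~$G \in \cR_i$ and~$G' \in \cR_j$ implies~$i \le j$.
A \defn{$k$-tiling} of~$\cR$ is a monotone partition into intervals~$[A_j,B_j]$ with~$|B_j| \ge k$.
The empty family has the empty $k$-tiling.
\end{definition}

\begin{lemma}
\label{lem:tilings}
\begin{enumerate}[(i)]
\item If all parts of a monotone partition of~$\cR$ are finite and have $k$-tilings, then the concatenation of these tilings is a $k$-tiling of~$\cR$.
\item If a simplicial complex has a $k$-tiling, then its faces with at most~$k$ elements form a shellable complex of dimension~$k-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Point~(i) is immediate.
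For~(ii), assume first that~$|B_j| = k$ for all~$j$.
By monotonicity, the first~$j$ intervals form a subcomplex, whose facets are~$B_1, \dots, B_j$.
Thus~$B_1, B_2, \dots$ is a shelling.
Conversely, the intervals of a shelling form a tiling.
In general, the sets of size at most~$k$ in~$[A_j,B_j]$, if there are any, correspond to the subsets of size at most~$k-|A_j|$ of~$B_j \ssm A_j$.
These form a skeleton of a simplex, which is shellable.
We can thus tile them by intervals whose top has size exactly~$k$, and conclude by~(i).
\end{proof}

\section{Integer vectors versus non-kissing multisets}
\label{sec:decomposition}

In this section, we associate to each~$x \in \Z^{Q_0}$ a multiset~$\dec(x)$ of trails and prove the following statement, which is the bijection of~\cite{AokiYurikusa} in the language of walks.

\begin{proposition}
\label{prop:decomposition}
The maps~$\dec$ and~$\g$ are inverse bijections between~$\Z^{Q_0}$ and the set of finite non-kissing multisets of trails.
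\end{proposition}

\subsection{Trajectories}

\begin{definition}
Let~$x \in \Z^{Q_0}$.
An \defn{$x$-labeling} of a string~$\cdots \gamma_i \gamma_{i+1} \cdots$ gives each letter~$\gamma_i$ a label~$u_i \in \Z + \frac12$ with the same sign as~$\gamma_i$, so that~$u_{i+1} = u_i + x_a$ where~$a$ is the vertex between~$\gamma_i$ and~$\gamma_{i+1}$.
The inverse string then carries the labels~$-u_i$.
A \defn{strand} is a pair~$(\alpha,u)$ formed by an arrow of~$\bar Q\blossom$ and a positive~$u \in \Z + \frac12$.
It is traversed forwards by the letter~$\alpha$ with label~$u$, and backwards by the letter~$\alpha^{-1}$ with label~$-u$.
\end{definition}

By Remark~\ref{rem:local}\,(i), each strand extends uniquely to a maximal $x$-labeled string, which we call an \defn{$x$-trajectory}.
The trajectories partition the strands.
A trajectory never traverses a strand in both directions, since it would then have a factor equal to its own inverse.
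If it traverses a strand twice, then it is periodic.

A peak at~$a$ can be oriented in exactly one way so as to have the first type, and is then determined by a label~$u$ with~$u < 0 < u + x_a$.
Hence the trajectories have altogether~$\max(x_a,0)$ peaks at~$a$, and similarly~$\max(-x_a,0)$ deeps at~$a$.
So only finitely many of them have corners, and each of these is a labeled bending walk or a labeled band.
Note that any labeling of a band is invariant under its minimal period, since otherwise the labels would drift and eventually have constant sign.

\begin{definition}
We denote by~$\dec(x)$ the multiset of trails underlying the $x$-trajectories with corners.
By the count above, $\g(\dec(x)) = x$, and all corners of~$\dec(x)$ lie in the support of~$x$.
\end{definition}

\subsection{Widths}

\begin{definition}
The \defn{width}~$w_\omega(x) \in \Z \cup \{-\infty\}$ of a trail~$\omega$ at~$x \in \Z^{Q_0}$ is the infimum of the numbers~$x(\sigma)$ for~$\sigma$ on top of~$\omega$ and~$-x(\sigma)$ for~$\sigma$ at the bottom of~$\omega$.
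It is superadditive: $w_\omega(x+y) \ge w_\omega(x) + w_\omega(y)$.
\end{definition}

\begin{lemma}
\label{lem:width}
Let~$\omega, \omega'$ be trails and let~$x \in \Z^{Q_0}$.
\begin{enumerate}[(i)]
\item The multiplicity of~$\omega$ in~$\dec(x)$ is~$\max(0, w_\omega(x))$.
\item If~$w_\omega(x) \ge 0$, then~$\omega$ is compatible with all trails of~$\dec(x)$.
\item If~$\omega$ and~$\omega'$ are compatible, then~$w_\omega(\g(\omega')) \ge 0$, and the inequality is strict if~$\omega = \omega'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix an orientation and an indexing of~$\omega$.
A trail has no symmetry other than the shifts of a band by its periods, and these preserve all labelings.
So the multiplicity of~$\omega$ is the number of its $x$-labelings.
Such a labeling has the form~$u_i = u + S_i$, where the integers~$S_i$ are the partial sums of~$x$ along~$\omega$.
The sign conditions read~$-S_p < u < -S_q$ for all positive letters~$\gamma_p$ and negative letters~$\gamma_q$, and have~$\max(0, \inf_{p,q} (S_p - S_q))$ solutions~$u \in \Z + \frac12$.
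The occurrences between~$\gamma_p$ and~$\gamma_q$ form a substring~$\sigma$.
If~$q < p$, it is on top and~$S_p - S_q = x(\sigma)$.
If~$p < q$, it is at the bottom and~$S_p - S_q = -x(\sigma)$.
The infimum is thus~$w_\omega(x)$.

(ii) If~$\sigma$ is on top of~$\omega$ and at the bottom of a trail of~$\dec(x)$, then~$x(\sigma) \ge 0$ by assumption and~$x(\sigma) \le -1$ by~(i), a contradiction.
The opposite kiss is excluded in the same way.

(iii) Let~$\sigma$ be a top substring of~$\omega$, with occurrences~$a_1, \dots, a_r$; bottom substrings are treated symmetrically.
For an occurrence~$j$ in~$\omega'$, let~$\kappa_j$ be half the difference between the signs of the letters after and before~$j$.
It equals~$1$ at a peak, $-1$ at a deep, and~$0$ elsewhere, whatever the orientation of~$\omega'$.
Then~$\g(\omega')(\sigma)$ is the sum of~$\kappa_j$ over all pairs~$(i,j)$ where~$j$ is an occurrence of the vertex~$a_i$ in~$\omega'$, taken modulo the period if~$\omega'$ is a band.

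For each such pair, orient~$\omega'$ so that the two occurrences have the same type.
If~$i < r$ and the letters after them coincide, link~$(i,j)$ to~$(i+1,j+1)$, where~$j+1$ follows~$j$ in this orientation.
By Remark~\ref{rem:local}\,(ii), linked pairs use the same orientation, and the pairs split into chains.
Each chain is a common substring~$\tau$ of~$\sigma$ and~$\omega'$ that cannot be extended within~$\sigma$.
Along it, the sum of the~$\kappa_j$ telescopes to~$1$ if~$\tau$ is on top of~$\omega'$, to~$-1$ if~$\tau$ is at the bottom of~$\omega'$, and to~$0$ otherwise.

Suppose that~$\tau$ is at the bottom of~$\omega'$.
The letter of~$\omega$ before~$\tau$ is either the letter before~$\sigma$, or differs from the positive letter of~$\omega'$ before~$\tau$.
In both cases it is negative, by Remark~\ref{rem:local}\,(iii).
Similarly, the letter of~$\omega$ after~$\tau$ is positive.
So~$\omega$ kisses~$\omega'$, which is excluded.
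Hence no chain contributes~$-1$.
If~$\omega = \omega'$, then~$\sigma$ itself is a chain, and it contributes~$1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decomposition}]
The multiset~$\dec(x)$ is non-kissing by Lemma~\ref{lem:width}\,(i) and~(ii), and its $\g$-vector is~$x$.
Conversely, let~$A$ be a finite non-kissing multiset.
By superadditivity and Lemma~\ref{lem:width}\,(iii), the width~$w_\omega(\g(A))$ of any~$\omega \in A$ is at least its multiplicity in~$A$.
Thus~$A$ is contained in~$\dec(\g(A))$.
The complement is non-kissing and has $\g$-vector~$0$, so it is empty by sign-coherence.
\end{proof}

\begin{lemma}
\label{lem:stars}
Let~$\omega$ be a vertex of~$\RNKC$.
\begin{enumerate}[(i)]
\item If~$\omega$ is compatible with all trails of a finite multiset~$A$, not necessarily non-kissing, then it is compatible with all trails of~$\dec(\g(A))$.
\item For any~$x \in \Z^{Q_0}$, we have~$w_\omega(x + N\g(\omega)) \ge 1$ for all large enough integers~$N$.
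\end{enumerate}
\end{lemma}

\begin{proof}
Point~(i) follows from superadditivity and Lemma~\ref{lem:width}\,(ii) and~(iii).
For~(ii), let~$(u_i)$ be a $\g(\omega)$-labeling of~$\omega$.
Along an infinite end of~$\omega$, the labels change by the same amount at each turn around the cycle.
This amount is not zero, since a bending walk is not periodic.
Hence there is~$\delta > 0$ with~$|u_i| \ge \delta |i|$ for all~$i$.
Let~$\sigma$ be the substring between a positive letter~$\gamma_p$ and a negative letter~$\gamma_q$.
Its term in the width at~$\g(\omega)$ is~$u_p - u_q = |u_p| + |u_q| \ge \delta |p-q|$, while~$|x(\sigma)| \le \|x\| \, |p-q|$.
Any~$N > \|x\|/\delta$ is thus suitable.
\end{proof}

\subsection{Counting letters and ends}

For~$x \in \Z^{Q_0}$, let~$\ell(x)$ and~$\chi(x)$ be the sums of~$\ell$ and~$\chi$ over~$\dec(x)$.
For a finite straight walk~$\pi = \alpha_0 \alpha_1 \cdots \alpha_k$ with occurrences~$a_1, \dots, a_k$, where~$k$ depends on~$\pi$, let
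\[
s_i^\pi(x) := x_{a_1} + \dots + x_{a_i} \quad (0 \le i \le k)
\qquad\text{and}\qquad
m^\pi(x) := \min_{0 \le i \le k} s_i^\pi(x).
\]

\begin{lemma}
\label{lem:formulas}
With~$\pi$ ranging over the finite straight walks and~$c$ over the primitive cycles,
\[
\ell(x) = \sum_\pi \sum_{i=0}^{k} \big( s_i^\pi(x) - m^\pi(x) \big)
\qquad\text{and}\qquad
2\chi(x) = \sum_\pi \big( s_k^\pi(x) - 2 m^\pi(x) \big) + \sum_c |x(c)|.
\]
\end{lemma}

\begin{proof}
The trajectories without corners along~$\pi$ have labels~$u + s_i^\pi(x)$ with~$u > -m^\pi(x)$.
They leave exactly~$s_i^\pi(x) - m^\pi(x)$ strands of~$\alpha_i$ to the trajectories with corners.
This gives the first formula.
For the second, we count the ends of the walks of~$\dec(x)$.
The cases~$i = 0$ and~$i = k$ show that the sum over~$\pi$ counts the ends at blossoms.

Consider now an arrow~$\alpha$ of a primitive cycle~$c$.
If~$x(c) = 0$, a trajectory winding forever around~$c$ is periodic and has no corner.
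Assume that~$x(c) \ne 0$.
For~$u$ large, the trajectory of~$(\alpha,u)$ goes around~$c$ and comes back to~$(\alpha, u + x(c))$.
So the strands of~$\alpha$ with large labels form~$|x(c)|$ infinite ends, one for each residue modulo~$x(c)$, and any infinite end around~$c$ is one of these.
Each belongs to a trajectory with a corner, since positive labels cannot decrease forever.
\end{proof}

We use these formulas to extend~$\ell$ and~$\chi$ to non-negative, continuous, positively homogeneous functions on~$\R^{Q_0}$.

\begin{corollary}
\label{coro:formulas}
The function~$\chi$ is subadditive, the function~$\ell - t\chi$ is superadditive for any real~$t \ge \ell_0$, and~$\ell + \chi$ vanishes exactly on~$L$.
\end{corollary}

\begin{proof}
Each~$m^\pi$ is superadditive, which gives the first claim.
Up to a linear form, $\ell - t\chi$ is equal to~$\sum_\pi (t - k - 1) \, m^\pi(x) - \frac{t}{2} \sum_c |x(c)|$, which gives the second.
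Finally, $\ell(x) = 0$ if and only if all~$s_i^\pi(x)$ vanish, that is, $x \in \R^{Q_0^\circ}$, and then~$2\chi(x) = \sum_c |x(c)|$.
\end{proof}

\section{Convex and concave functions on links}
\label{sec:links}

We fix a subset~$X \subseteq Q_0$ in this section, and all links are taken in~$\cC_X$.
The case~$X = Q_0$ suffices for gentle algebras.

\subsection{The relative complex of a pair of functions}

Let~$F$ be a face of~$\cC_X$.
We denote by~$\cT(F)$ the set of trails~$\omega \notin F$ with corners in~$X$ such that~$F \cup \{\omega\}$ is non-kissing, and by~$\cW(F)$ the set of walks in~$\cT(F)$.
Thus~$\cW(F)$ is the vertex set of the link~$\lk(F)$.
We abbreviate~$F \cup \{\omega\}$ by~$F\omega$, and we call a trail compatible with a face if it is compatible with all its elements.

\begin{lemma}
\label{lem:relativeDecomposition}
For any~$x \in \Z^X$, there is a unique finite non-kissing multiset~$\dec_F(x)$ of trails of~$\cT(F)$ whose $\g$-vector is congruent to~$x$ modulo the lattice generated by the~$\g(\nu)$ for~$\nu \in F$.
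The quotient~$V_F$ of~$\R^X$ by the span of these vectors has dimension~$|X| - |F|$.
The images in~$V_F$ of the $\g$-vectors of the trails of~$\cT(F)$ are non-zero and span distinct rays.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:width} and~\ref{lem:stars}\,(ii), the multiset~$\dec(x + N\g(F))$ contains~$F$ for~$N$ large.
Removing all copies of the walks of~$F$ gives a suitable multiset.
Two suitable multisets have the same $\g$-vector after adding copies of walks of~$F$ to each, so they are equal by Proposition~\ref{prop:decomposition}.
If one of the remaining claims failed, it would fail through a linear relation with integer coefficients, and this would again give two distinct non-kissing multisets with the same $\g$-vector.
\end{proof}

\begin{definition}
For a function~$f : \cT(F) \to \R$ and~$x \in \Z^X$, let~$f_F(x)$ be the sum of~$f$ over~$\dec_F(x)$.
Note that~$f_F(kx) = k f_F(x)$ for all integers~$k \ge 0$.
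We say that~$f$ is
\begin{itemize}
\item \defn{convex} if~$f_F$ is subadditive, and \defn{concave} if~$-f$ is convex;
\item \defn{linear} if it is the composition of~$\g$ with a linear form on~$V_F$, in which case it is both convex and concave;
\item \defn{proper} if there are~$\delta, C > 0$ such that~$f(\omega) \ge \delta \|\g(\omega)\| - C \chi(\omega)$ for all~$\omega \in \cT(F)$.
\end{itemize}
\end{definition}

A proper function is positive on bands.
Its sublevel sets are finite, since~$\g$ is injective on~$\cT(F)$.

\begin{definition}
For two functions~$f,h$ on~$\cT(F)$, let~$\cR(F;f,h)$ be the family of faces~$G$ of~$\lk(F)$ such that
\begin{itemize}
\item $f(\omega) \le 0$ for all~$\omega \in G$, and
\item $h(\omega) \ge 0$ for all~$\omega \in \cW(F)$ compatible with~$G$, including the walks of~$G$.
\end{itemize}
\end{definition}

Said differently, we take the subcomplex~$\lk(F)_{f \le 0}$ induced on the walks where~$f \le 0$, and we remove from it the closed stars of the walks where~$h < 0$.
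The following statement is the heart of the paper.

\begin{proposition}
\label{prop:key}
Let~$f \le h$ be functions on~$\cT(F)$, with~$f$ concave and proper, and~$h$ convex.
Then~$\cR(F;f,h)$ has a $(|X|-|F|)$-tiling.
\end{proposition}

\subsection{Restriction, exchange, separation and perturbation}

We prepare the proof with four lemmas.

\begin{lemma}
\label{lem:restriction}
Let~$\omega \in \cW(F)$.
If~$h$ is convex on~$\cT(F)$ and~$h(\omega) \ge 0$, then its restriction to~$\cT(F\omega)$ is convex.
If~$f$ is concave on~$\cT(F)$ and~$f(\omega) \le 0$, then its restriction to~$\cT(F\omega)$ is concave.
\end{lemma}

\begin{proof}
It suffices to treat~$h$.
Let~$x, y \in \Z^X$.
Replacing~$x$ by~$\g(\dec_{F\omega}(x))$ and~$y$ by~$\g(\dec_{F\omega}(y))$ does not change the values of~$h_{F\omega}$ at~$x$, $y$ and~$x+y$.
After this, $h_F$ and~$h_{F\omega}$ agree at~$x$ and at~$y$.
By Lemma~\ref{lem:stars}\,(i), all trails of~$\dec(x+y)$ are compatible with~$F\omega$.
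So~$\dec_F(x+y)$ consists of~$\dec_{F\omega}(x+y)$ and of some copies of~$\omega$.
As~$h(\omega) \ge 0$, we get
\[
h_{F\omega}(x+y) \le h_F(x+y) \le h_F(x) + h_F(y) = h_{F\omega}(x) + h_{F\omega}(y). \qedhere
\]
\end{proof}

The functions~$\chi$ and~$\|\g\|$ are convex on~$\cT(\varnothing)$, by Corollary~\ref{coro:formulas} and by sign-coherence respectively.
Being non-negative, they are convex on every~$\cT(F)$.

\begin{lemma}
\label{lem:exchange}
Let~$h$ be convex on~$\cT(F)$ and non-negative on bands.
Let~$\omega \in \cW(F)$ be such that~$h(\omega) = 0$, and let~$G \in \lk(F\omega)$.
If some walk~$\nu \in \cW(F)$ with~$h(\nu) < 0$ is compatible with~$G$, then so is some walk~$\nu' \in \cW(F\omega)$ with~$h(\nu') < 0$.
\end{lemma}

\begin{proof}
Let~$x := \g(\nu) + N\g(F\omega)$, with~$N$ so large that~$\dec(x)$ contains~$F\omega$.
All trails of~$\dec(x)$ are then compatible with~$F\omega$, and also with~$G$ by Lemma~\ref{lem:stars}\,(i).
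By convexity, $h_F(x) \le h(\nu) + N h(\omega) < 0$.
So~$h(\nu') < 0$ for some trail~$\nu'$ of~$\dec(x)$ outside~$F$, and this trail is neither a band nor~$\omega$.
\end{proof}

\begin{lemma}
\label{lem:separation}
If~$f \le h$ on~$\cT(F)$, with~$f$ concave and~$h$ convex, then~$f \le \psi \le h$ for some linear function~$\psi$.
\end{lemma}

\begin{proof}
Extend~$f_F \le h_F$ to~$\Q^X$ by homogeneity, and let~$p(x) := \inf_{y} \big( h_F(x+y) - f_F(y) \big)$.
We have~$p(x) \ge -h_F(-x)$, so that~$p$ is finite, and~$p$ is subadditive and positively homogeneous.
The Hahn--Banach theorem gives a $\Q$-linear map~$\psi : \Q^X \to \R$ with~$\psi \le p$.
Then~$\psi(x) \le h_F(x)$ and~$\psi(-x) \le -f_F(x)$.
In particular, $\psi$ vanishes on the $\g$-vectors of the walks of~$F$, and thus defines a linear form on~$V_F$.
\end{proof}

\begin{lemma}
\label{lem:perturbation}
\begin{enumerate}[(i)]
\item Let~$f$ be proper on~$\cT(F)$. If~$\varepsilon > 0$ is small enough, and the linear function~$\lambda$ is small enough in terms of~$\varepsilon$, then the functions~$f \pm \varepsilon\chi + \lambda$ are proper and do not vanish on~$\cW(F)$. Moreover, on~$\cW(F)$,
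\[
f - \varepsilon\chi + \lambda < 0 \iff f \le 0
\qquad\text{and}\qquad
f + \varepsilon\chi + \lambda < 0 \iff f < 0.
\]
\item Let~$p$ and~$q > 0$ be functions on a subset of~$\cW(F)$. For~$\lambda$ outside countably many affine hyperplanes, the function~$(p + \lambda)/q$ is injective and does not vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As sublevel sets are finite, no walk satisfies~$0 < |f| \le 2\varepsilon$ when~$\varepsilon$ is small.
The claims then hold for~$\lambda = 0$.
By properness, $|f \pm \varepsilon\chi| \ge \delta' \|\g\|$ on~$\cW(F)$ for some~$\delta' > 0$, so they still hold for small~$\lambda$.
(ii) Each vanishing or coincidence is an affine condition on~$\lambda$, and it is non-trivial by the last claim of Lemma~\ref{lem:relativeDecomposition}.
\end{proof}

\subsection{Tiling the relative complex}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We use induction on~$r := |X| - |F| = \dim V_F$, and write~$\cR := \cR(F;f,h)$.
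If~$r = 0$, then~$\cT(F)$ is empty and~$\cR = \{\varnothing\}$ is an interval.
Assume that~$r > 0$.

\para{General position}
Choose a linear function~$\psi$ between~$f$ and~$h$ by Lemma~\ref{lem:separation}, and replace~$(f, \psi, h)$ by
\[
(f - \varepsilon\chi + \lambda, \; \psi + \lambda, \; h + \varepsilon\chi + \lambda).
\]
By Lemma~\ref{lem:perturbation}\,(i) applied to~$f$ and to~$h$, this preserves the hypotheses and the family~$\cR$ when~$\varepsilon$ and~$\lambda$ are small.
Now~$f < \psi < h$ on~$\cW(F)$, and the differences do not depend on~$\lambda$.
By Lemma~\ref{lem:perturbation}, we can assume that~$f$, $\psi$ and~$h$ do not vanish on~$\cW(F)$, and that
\[
s^- := \frac{-\psi}{h - \psi}
\qquad\text{and}\qquad
s^+ := \frac{\psi}{\psi - f}
\]
are injective on~$\cW(F)$.
Consider the sets
\[
W^- := \set{\omega \in \cW(F)}{\psi(\omega) < 0 < h(\omega)}
\quad\text{and}\quad
W^+ := \set{\omega \in \cW(F)}{f(\omega) < 0 < \psi(\omega)}.
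\]
Like~$\cR$, they are finite because~$f$ is proper.
We order~$W^-$ by decreasing values of~$s^-$ and~$W^+$ by increasing values of~$s^+$.
These values lie strictly between~$0$ and~$1$.

For~$\omega \in W^-$, the function~$h^\omega := \psi + s^-(\omega) (h - \psi)$ is convex and vanishes at~$\omega$.
For~$\nu \in \cW(F)$,
\begin{equation}
\label{eq:h}
h^\omega(\nu) < 0 \iff h(\nu) < 0, \text{ or } \nu \in W^- \text{ and } \nu \text{ comes before } \omega.
\end{equation}
For~$\omega \in W^+$, the function~$f^\omega := \psi + s^+(\omega) (f - \psi)$ is concave and vanishes at~$\omega$.
For~$\nu \in \cW(F)$,
\begin{equation}
\label{eq:f}
f^\omega(\nu) \le 0 \iff \psi(\nu) < 0, \text{ or } \nu \in W^+ \text{ and } \nu \text{ does not come after } \omega.
\end{equation}
All these functions are at least~$f$, so they are proper.

\para{Faces compatible with a walk of~$W^-$}
For~$\omega \in W^-$, let~$\cR^-_\omega$ be the family of faces~$G \in \cR$ such that~$\omega$ is the first walk of~$W^-$ compatible with~$G$.
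By~\eqref{eq:h}, a face of~$\lk(F)$ lies in~$\cR^-_\omega$ if and only if it is compatible with~$\omega$, satisfies~$f \le 0$, and is compatible with no walk of~$\cW(F)$ where~$h^\omega < 0$.
We claim that
\[
\cR^-_\omega = \set{G, \; G\omega}{G \in \cR(F\omega; f, h^\omega)}.
\]
Indeed, if~$G' \in \cR^-_\omega$, then any walk of~$\cW(F\omega)$ compatible with~$G' \ssm \{\omega\}$ is compatible with~$G'$, so that~$G' \ssm \{\omega\} \in \cR(F\omega; f, h^\omega)$.
Conversely, let~$G \in \cR(F\omega; f, h^\omega)$.
By Lemma~\ref{lem:exchange}, no walk of~$\cW(F)$ where~$h^\omega < 0$ is compatible with~$G$, let alone with~$G\omega$.
As~$f(\omega) < 0$, both~$G$ and~$G\omega$ lie in~$\cR^-_\omega$.

Since~$f(\omega) < 0 = h^\omega(\omega)$, Lemma~\ref{lem:restriction} shows that the induction hypothesis applies to~$\cR(F\omega; f, h^\omega)$.
Replacing each interval~$[A,B]$ of an $(r-1)$-tiling of this family by~$[A, B\omega]$ gives an $r$-tiling of~$\cR^-_\omega$.

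\para{Remaining faces}
The other faces~$G$ of~$\cR$ are those compatible with no walk of~$\cW(F)$ where~$\psi < 0$.
Such a face is contained in~$W^+$.
It is not empty, because~$\psi$ is negative on some walk.
To see this, use~$r > 0$ to pick~$x \in \Z^X$ with non-zero image in~$V_F$.
The multisets~$\dec_F(x)$ and~$\dec_F(-x)$ are non-empty, and the sum of~$\psi$ over both is zero, while~$\psi$ is positive on bands and non-zero on walks.

For~$\omega \in W^+$, let~$\cR^+_\omega$ be the family of remaining faces whose last element is~$\omega$.
By~\eqref{eq:f}, a face of~$\lk(F)$ lies in~$\cR^+_\omega$ if and only if it contains~$\omega$, satisfies~$f^\omega \le 0$, and is compatible with no walk of~$\cW(F)$ where~$\psi < 0$.
As~$f^\omega(\omega) = 0 < \psi(\omega)$, this means that
\[
\cR^+_\omega = \set{G\omega}{G \in \cR(F\omega; f^\omega, \psi)}.
\]
The same inequalities and Lemma~\ref{lem:restriction} show that the induction hypothesis applies to~$\cR(F\omega; f^\omega, \psi)$.
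Replacing each interval~$[A,B]$ of an $(r-1)$-tiling of this family by~$[A\omega, B\omega]$ gives an $r$-tiling of~$\cR^+_\omega$.

\para{Conclusion}
List the families~$\cR^-_\omega$ in the order of~$W^-$, and then the families~$\cR^+_\omega$ in the order of~$W^+$.
Let~$G \subseteq G'$ be faces of~$\cR$.
If~$G' \in \cR^-_\omega$, then~$G$ is compatible with~$\omega$, so its part does not come after~$\cR^-_\omega$.
If~$G' \in \cR^+_\omega$, then~$G$ lies either in some~$\cR^-_\nu$, or in some~$\cR^+_\nu$ with~$\nu \in G'$.
So this partition of~$\cR$ is monotone, and Lemma~\ref{lem:tilings}\,(i) concludes the proof.
\end{proof}

\begin{corollary}
\label{coro:concave}
If~$f$ is concave and proper on~$\cT(F)$, then~$\lk(F)_{f \le 0}$ has a $(|X|-|F|)$-tiling.
\end{corollary}

\begin{proof}
Let~$C \ge 0$ bound~$|f_F|$ on the standard basis vectors and their opposites.
By superadditivity, $f_F(x) \le -f_F(-x) \le C\|x\|$.
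Apply Proposition~\ref{prop:key} with the non-negative function~$h := C\|\g\|$.
\end{proof}

\section{Shellability of the non-kissing complex}
\label{sec:shellability}

\subsection{Shelling by length}

For an integer~$t$, we denote by~$\cC_{\le t}$ the subcomplex of~$\RNKC$ induced on the walks of length at most~$t$.
We prove the following two statements together.

\begin{theorem}
\label{thm:gentle}
Assume that~$\bar Q$ is gentle, or more generally that~$d = 0$.
For any integer~$t \ge \ell_0$, the complex~$\cC_{\le t}$ is finite and shellable of dimension~$n-1$, and each of its shellings extends to a shelling of~$\cC_{\le t+1}$, hence to a shelling of~$\RNKC$.
In particular, $\RNKC$ is shellable.
\end{theorem}

\begin{theorem}
\label{thm:skeleton}
For any locally gentle bound quiver~$\bar Q$, the faces of~$\RNKC$ with at most~$n-d$ elements form a shellable complex.
More generally, so do the faces of~$\cC_X$ with at most~$|X| - d_X$ elements, for any~$X \subseteq Q_0$.
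\end{theorem}

When the defect is positive, the length is not proper.
We make it proper by also counting the corners at a few vertices.
This destroys concavity, and the next lemma shows that each of these vertices costs at most one dimension.
We keep the notations of Section~\ref{sec:links}.

\begin{lemma}
\label{lem:almostConcave}
Let~$J \subseteq X$ and let~$F$ be a face of~$\cC_X$ with no corner in~$J$.
Let~$f = f_0 + c\|\g\|_J$ be a proper function on~$\cT(F)$, with~$f_0$ concave and~$c \ge 0$, and let~$k := |X| - |F| - |J|$.
\begin{enumerate}[(i)]
\item If~$\omega \in \cW(F)$ and~$f(\omega) = 0$, then the family of faces of~$\lk(F)_{f \le 0}$ containing~$\omega$ has a $k$-tiling.
\item The complex~$\lk(F)_{f \le 0}$ has a $k$-tiling.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$|X| - |F|$, and note that~(i) is vacuous when this number is zero.

(i) Let~$J'$ be the set of vertices of~$J$ where~$\omega$ has no corner.
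For~$a \in J \ssm J'$, let~$\eta_a = \pm1$ be the sign of~$\g_a(\omega)$.
Since~$F$ has no corner in~$J$, the functions~$\g_a$ for~$a \in J$ are linear on~$\cT(F)$.
Hence
\[
f_1 := f_0 + c \sum_{a \in J \ssm J'} \eta_a \, \g_a
\]
is concave on~$\cT(F)$.
As~$f_1(\omega) = f(\omega) = 0$, it is also concave on~$\cT(F\omega)$ by Lemma~\ref{lem:restriction}.
By sign-coherence, $f = f_1 + c\|\g\|_{J'}$ on~$\cT(F\omega)$.
So~$\lk(F\omega)_{f \le 0}$ has a $(|X| - |F| - 1 - |J'|)$-tiling, by~(ii) for the face~$F\omega$.
Adding~$\omega$ to all its faces gives the required $k$-tiling.

(ii) Let~$W$ be the finite set of walks of~$\cW(F)$ with~$f \le 0$ and with a corner in~$J$.
By Lemma~\ref{lem:perturbation}, we can replace~$f_0$ by~$f_0 - \varepsilon\chi + \lambda$ and assume that~$s := -f/\|\g\|_J$ is positive and injective on~$W$.
Order~$W$ by decreasing values of~$s$.
We partition~$\lk(F)_{f \le 0}$ by taking first the faces disjoint from~$W$, and then grouping the others by their last element in~$W$.
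This partition is monotone.

On the trails with corners in~$X \ssm J$, the function~$f$ agrees with~$f_0$, and for~$x \in \Z^{X \ssm J}$ the multiset~$\dec_F(x)$ only involves such trails.
So Corollary~\ref{coro:concave}, applied to the subset~$X \ssm J$, gives a $k$-tiling of the first part.
The part of~$\omega \in W$ consists of the faces containing~$\omega$ on which~$f + s(\omega)\|\g\|_J \le 0$.
This function is proper and vanishes at~$\omega$, so~(i) applies.
We conclude by Lemma~\ref{lem:tilings}\,(i).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:gentle} and~\ref{thm:skeleton}]
Choose~$E \subseteq X$ with~$|E| = d_X$ such that no non-zero vector of~$L \cap \R^X$ vanishes on~$E$, and let~$\ell_E := \ell + \|\g\|_E$.
By Corollary~\ref{coro:formulas} and compactness, there is~$\delta > 0$ such that~$\ell(x) + \chi(x) + \|x\|_E \ge \delta\|x\|$ on~$\R^X$.
Therefore
\begin{equation}
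\label{eq:proper}
\ell_E + \chi \ge \delta\|\g\| \qquad \text{on } \cT(\varnothing).
\end{equation}
For an integer~$t \ge \ell_0$, let~$\Delta_t$ be the subcomplex of~$\cC_X$ induced on the walks with~$\ell_E \le t$.
It is finite by~\eqref{eq:proper}.
Let~$k := |X| - d_X$.
Since~$\ell - t\chi$ is concave by Corollary~\ref{coro:formulas}, Lemma~\ref{lem:almostConcave}\,(ii) applies to~$F = \varnothing$, $J = E$ and~$f = \ell_E - t\chi$, and gives a $k$-tiling of~$\Delta_t$.

We now tile~$\Delta_t \ssm \Delta_{t-1}$ for~$t > \ell_0$.
Let~$W$ be the finite set of vertices of~$\cC_X$ with~$\ell_E = t$.
By~\eqref{eq:proper}, for any small enough linear function~$\lambda$, the function~$p := \ell_E + \lambda$ is proper, is smaller than~$t - \frac12$ on the walks with~$\ell_E < t$, is larger than~$t + \frac12$ on the walks with~$\ell_E > t$, and lies strictly between these two values on~$W$.
Choose~$\lambda$ so that~$p$ is injective on~$W$, and order~$W$ by increasing values of~$p$.
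Grouping the faces of~$\Delta_t \ssm \Delta_{t-1}$ by their last element in~$W$ gives a monotone partition.
The part of~$\omega$ consists of the faces containing~$\omega$ on which the proper function
\[
p - p(\omega)\chi = \big( \ell - p(\omega)\chi + \lambda \big) + \|\g\|_E
\]
is non-positive.
The term in parentheses is concave since~$p(\omega) > \ell_0$.
So each part has a $k$-tiling by Lemma~\ref{lem:almostConcave}\,(i), and so does~$\Delta_t \ssm \Delta_{t-1}$.

Consequently, any $k$-tiling of~$\Delta_t$ extends to one of~$\Delta_{t+1}$, and by iteration to one of~$\cC_X$.
Theorem~\ref{thm:skeleton} follows by Lemma~\ref{lem:tilings}\,(ii).
If~$X = Q_0$ and~$d = 0$, then~$E$ is empty and~$\Delta_t = \cC_{\le t}$.
As no face has more than~$n$ elements, $n$-tilings of these complexes are the same as shellings with facets of size~$n$.
This gives Theorem~\ref{thm:gentle}.
\end{proof}

\begin{example}
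For the Kronecker quiver~$1 \rightrightarrows 2$, we have~$\ell_0 = 3$, and~$\RNKC$ is a bi-infinite path whose vertices have lengths~$\dots, 6, 4, 2, 2, 4, 6, \dots$.
Our shelling starts from the middle edge and grows in both directions.
In contrast, the increasing flips along one of the two ends all point towards the middle, and those along the other end all point away from it.
\end{example}

\subsection{Optimality}

\begin{theorem}
\label{thm:optimal}
Let~$\bar Q$ be a locally gentle bound quiver.
\begin{enumerate}[(i)]
\item Assume that~$\bar Q$ has no finite straight walk, that is, its surface has no boundary. For~${1 \le k \le n}$, the faces of~$\RNKC$ with at most~$k$ elements form a shellable complex if and only if~$k \le n-d$.
\item In general, $\cC_X$ is shellable for all~$X \subseteq Q_0$ if and only if~$d = 0$.
\end{enumerate}
\end{theorem}

We use the following weak form of the computations of homotopy types in~\cite{FST, HeLe}, for which we give a direct argument.

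\begin{lemma}
\label{lem:retract}
If~$\varnothing \ne X \subseteq Q_0^\circ$, then~$\cC_X$ retracts onto a subcomplex which is a sphere of dimension~$|X| - d_X - 1$.
\end{lemma}

\begin{proof}
On~$\R^X$, we have~$\chi(x) = \frac12 \sum_c |x(c)|$, so that~$\chi$ induces a norm on~$\R^X/(L \cap \R^X)$.
Let~$S$ be its unit sphere.
For any face~$F$, the equality~$\chi\big(\sum_{\omega \in F} y_\omega \g(\omega)\big) = \sum_{\omega \in F} y_\omega$ holds for non-negative integers~$y_\omega$ by Proposition~\ref{prop:decomposition}, and thus for non-negative reals.
Hence the $\g$-vectors define a continuous map~$\varphi$ from the realization of~$\cC_X$ to~$S$.

Choose~$Y \subseteq X$ such that~$\R^Y$ is a complement of~$L \cap \R^X$ in~$\R^X$.
As~$\chi$ is a norm on~$\R^Y$, the complex~$\cC_Y$ is finite, and~$\dec(x)$ contains no band for~$x \in \Z^Y$.
So the finitely many cones spanned by the faces of~$\cC_Y$ cover~$\Z^Y$, and thus~$\R^Y$.
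They are simplicial by Lemma~\ref{lem:relativeDecomposition}.
Their relative interiors are disjoint, since two that meet would share a rational point, contradicting Proposition~\ref{prop:decomposition}.
Therefore~$\varphi$ restricts to a homeomorphism from~$\cC_Y$ to~$S$, and composing~$\varphi$ with its inverse gives the retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
In both points, sufficiency is Theorem~\ref{thm:skeleton}.
For necessity, recall that a finite shellable complex has no reduced homology below its dimension~\cite{Bjorner}, and the same follows for infinite ones by taking direct limits.
In~(i), we have~$Q_0^\circ = Q_0$.
For~$k > n-d$, the skeleton under consideration has dimension~$k-1$ and retracts onto a sphere of dimension~$n-d-1$ by Lemma~\ref{lem:retract}, so it is not shellable.
In~(ii), assume that~$d > 0$ and take~$X = Q_0^\circ$, so that~$d_X = d$.
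The walks whose only corner is a peak in~$X$ form a face of~$\cC_X$ with~$|X|$ elements, while~$\cC_X$ retracts onto a sphere of dimension~$|X|-d-1$.
So~$\cC_X$ is not shellable.
\end{proof}

\begin{remark}
When~$d > 0$ and the surface has a boundary, we do not claim that~$n-d$ is the best bound for each individual quiver.
In particular, we do not know whether~$\RNKC$ is shellable whenever it is Cohen--Macaulay.
Our results answer this positively when~$d = 0$, and when the surface has no boundary.
\end{remark}

\subsection{Balls, flips and arc complexes}
\label{subsec:consequences}

We use three classical facts.
Links in a shellable complex are shellable, and thus have a connected flip graph~\cite{Bjorner}.
A finite shellable complex in which each codimension~$1$ face lies in at most two facets is a PL sphere if each lies in exactly two, and a PL ball otherwise~\cite{DanarajKlee}.
Finally, a space which is an increasing union of a sequence of open subsets homeomorphic to~$\R^m$ is itself homeomorphic to~$\R^m$~\cite{Brown}.
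We also use that~$\RNKC$ is thin~\cite[Section~5]{PPP18}.

\begin{corollary}
\label{coro:consequences}
Assume that~$\bar Q$ is gentle, or more generally that~$d = 0$, and let~$t \ge \ell_0$.
\begin{enumerate}[(i)]
\item Any two facets~$F, F'$ whose walks have length at most~$t$ are connected by flips through facets which contain~$F \cap F'$ and whose walks have length at most~$t$.
\item The complex~$\cC_{\le t}$ is a PL ball, unless it is equal to~$\RNKC$, which is then a PL sphere.
\end{enumerate}
If moreover~$\RNKC$ is infinite, then:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item The union of the open simplices of~$\RNKC$ with finite links is homeomorphic to~$\R^{n-1}$.
\item The flip graph becomes simply connected when a disk is glued along the cycle of facets around each codimension~$2$ face with finite link.
\end{enumerate}
\end{corollary}

\begin{proof}
Point~(i) holds because the link of~$F \cap F'$ in~$\cC_{\le t}$ is shellable.
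Consider now any face~$F$ of~$\cC_{\le t}$.
Its link in~$\cC_{\le t}$ is a ball or a sphere.
By thinness, it is a sphere if and only if it is closed under flips.
By~(i), this happens if and only if it is the whole link of~$F$ in~$\RNKC$.
For~$F = \varnothing$, this gives~(ii).

If~$\RNKC$ is infinite, we deduce that the interior of the ball~$\cC_{\le t}$ is the union of the open simplices whose whole star lies in~$\cC_{\le t}$.
These interiors are open in~$\RNKC$, they increase with~$t$, and their union is the space described in~(iii).
This proves~(iii).
Finally, any closed path in the flip graph lies in some~$\cC_{\le t}$.
The interior of this ball deformation retracts onto the cell complex dual to its interior faces, whose $2$-skeleton is therefore simply connected.
This $2$-skeleton consists of the flip graph of~$\cC_{\le t}$ and of some of the disks of~(iv).
\end{proof}

Without the bound on lengths, Point~(i) is the theorem of~\cite{FGLZ} for gentle algebras.

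\begin{corollary}
The support $\tau$-tilting complex of any gentle algebra is shellable.
So is the arc complex of any triangulable oriented marked surface without punctures.
\end{corollary}

\begin{proof}
The support $\tau$-tilting complex of a gentle algebra is isomorphic to its reduced non-kissing complex~\cite{PPP17, BDMTY}.
The Jacobian algebra of a triangulation of an unpunctured surface is gentle~\cite{ABCP}.
Its support $\tau$-tilting complex is the complex of rigid objects of the cluster category~\cite{AIR}, which is the arc complex of the surface~\cite{BrustleZhang}.
Both claims thus follow from Theorem~\ref{thm:gentle}.
\end{proof}

\end{document}
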